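\documentclass[smallextended]{svjour3}
\usepackage{amsmath,amssymb}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{Uniform Acceleration from Clock Synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We strengthen Friedman and Scarr's \cite{FS} characterization of \emph{uniform acceleration} to one which uses only light signals and a sequence of clocks. In flat and in de Sitter spacetime, we prove that every accumulation point of a set of synchronized clocks is uniformly accelerated. Earlier results required the clocks to fill a region of space. We show that no finite number of clocks suffices. In a general curved spacetime, we find the exact condition on a set of clocks under which synchronization forces uniform acceleration.
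\end{abstract}

\section{Introduction}

In \cite{FS}, Friedman and Scarr call a motion in a curved spacetime \emph{uniformly accelerated} if its Frenet curvatures are constant. This extends the rectilinear notion of \cite{Romero}. Their main result is that, in flat spacetime, these motions are exactly the solutions of $du/d\tau=Au$, with $A$ constant and antisymmetric. Equivalently, they are the orbits of Killing fields (see also \cite{Letaw}). The authors also show that clocks at rest in a uniformly accelerated frame can be kept synchronized, and they conjecture that no other systems have this property.

The conjecture is known when \emph{every} point of a three-dimensional body carries a clock. Scarr \cite{Scarr} shows that a system is uniformly accelerated if and only if all of its clocks can be synchronized. In curved spacetime, M\"uller zum Hagen \cite{MzH} characterized stationarity by the existence of a congruence with constant radar distances. Perlick \cite{Perlick} characterizes the observer fields whose clocks are synchronous or keep constant radar distances. These results are statements about a vector field on an open set. They say nothing about a thinner system, such as a rod. Finite networks of clocks are studied in \cite{MM}, with a different aim.

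In this paper, we determine how many clocks are needed. Our main result is the following.

\medskip
\emph{In flat spacetime, a motion is uniformly accelerated if and only if it is an accumulation point of a synchronized set of rest points of some smooth frame.}
\medskip

Thus, a rod of any shape and length is enough, and so is a single convergent sequence of clocks. The ``if'' direction also holds in de Sitter spacetime. The result is sharp, since the conjecture is \emph{false} for finite systems of every size. To our knowledge, the result is new already for a smooth rod. Rigidity of the rod alone cannot give it: a straight rod translated at constant speed along an arbitrary path perpendicular to itself is Born rigid, and its clocks have constant rates. We must follow the travel time of light to fifth order in the distance.

The paper is organized as follows. In section \ref{def}, we define synchronization and express it as an identity for the spacetime interval. In section \ref{curved}, we treat a general curved spacetime, where synchronization forces uniform acceleration exactly when the clocks near the observer do not lie on a surface. In section \ref{flat}, we prove the main result. In section \ref{isolated}, we construct synchronized clocks which are not uniformly accelerated.

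\section{The Definition of Synchronization}\label{def}

\subsection{Notation}\label{notation}

Spacetime is a smooth, time-oriented four-manifold with a metric $g$ of signature $(+,-,-,-)$. An observer is \emph{uniformly accelerated} if the Frenet curvatures $\kappa,\tau_1,\tau_2$ of his worldline are constant \cite{FS}. If one of them vanishes identically, the later ones are omitted. Unlike \cite{FS}, we include inertial motion. Uniform acceleration is a local property of the worldline.

We will use the following criterion. Let the worldline be parameterized by $t$. Suppose that there is a basis $e_0,\dots,e_3$ along it, with constant scalar products, in which the tangent vector has constant components and
\begin{equation}\label{crit}
\frac{De_\mu}{dt}=C^\nu_{\;\mu}e_\nu,\qquad C \mbox{ constant}.
\end{equation}
Then all covariant derivatives of the tangent vector have constant scalar products. The Frenet curvatures are computed from these, so the observer is uniformly accelerated.

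A \emph{frame} is a smooth congruence of timelike curves. These curves are its \emph{rest points}, and we label them by $\y$ in an open subset of $\mathbb R^3$. Light signals are null geodesics. In a curved spacetime, we work inside a geodesically convex open set and consider only signals within it. This is no restriction, since our conclusions are local.

\subsection{Defining Synchronization}

\begin{definition}\label{sync}
A set $S$ of rest points is \emph{synchronized} if each point of $S$ carries a clock whose reading is an increasing affine function of its proper time, and the following holds. For all $\y\ne\z$ in $S$, there is a constant $d(\y,\z)$ such that a signal which leaves $\y$ at reading $t$ and reaches $\z$ does so at reading $t+d(\y,\z)$.
\end{definition}

Each clock may be adjusted once, in its zero and its rate, to compensate for time dilation. We do not require $d(\y,\z)=d(\z,\y)$, which fails in rotating frames. Nothing is assumed about the rest points outside $S$.

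The orbits of a timelike Killing field are synchronized by the parameter of its flow. In flat spacetime, every uniformly accelerated observer is such an orbit. This proves the ``only if'' direction of the main result.

\subsection{The Synchronization Identity}\label{identity}

From now on, $S$ is synchronized and $\y=0$ is an accumulation point of $S$. We call this rest point \emph{the observer}. It need not belong to $S$.

Fix an event on the observer's worldline. Some clock $\y_*\neq0$ of $S$ is close enough to send a signal to this event. To each nearby event, assign the reading $t$ of $\y_*$ at which the signal to that event was sent. By the implicit function theorem, $t$ is smooth and $(t,\y)$ are coordinates. On each clock of $S$ near $0$, the time $t$ differs from the reading by a constant. A dot will denote $\partial/\partial t$. Then
\begin{equation}\label{rate}
\dot g_{00}(t,\y)=0\qquad\mbox{for }\y\in S .
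\end{equation}

Let $Q(t,\Delta,\y,\z)$ be the squared geodesic interval between the events $(t,\y)$ and $(t+\Delta,\z)$. We have $Q(t,\Delta,0,0)=g_{00}\Delta^2+O(\Delta^3)$. Hence, by the Malgrange--Mather division theorem (\cite{GG}, chapter IV), there are smooth local functions $f,r_0,r_1$ such that
\begin{equation}\label{div}
\dot Q=fQ+r_1(t,\y,\z)\Delta+r_0(t,\y,\z).
\end{equation}
For distinct $\y,\z\in S$ near $0$, the function $Q$ has two small zeros in $\Delta$, one for each direction of the signal. By Definition \ref{sync}, they do not depend on $t$, so they are also zeros of $\dot Q$. For $\y=\z$, both $Q$ and $\dot Q$ are $O(\Delta^2)$. Therefore,
\begin{equation}\label{rem}
r_0=r_1=0\qquad\mbox{for }\y,\z\in S\mbox{ near }0.
\end{equation}

\section{Synchronization in Curved Spacetime}\label{curved}

In a general spacetime, the answer depends only on the shape of $S$ near the observer.

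\begin{theorem}\label{thmcurved}
If no smooth surface through $0$ contains all the points of $S$ near $0$, then the observer is uniformly accelerated. If some surface does, then there are metrics conformal to $g$, and arbitrarily close to it, for which $S$ has the same readings and delays but the observer is not uniformly accelerated.
\end{theorem}

\begin{proof}
Suppose that there is no such surface. Then every smooth function vanishing on $S$ has zero value and zero gradient at $0$. By (\ref{rate}), $\dot g_{00}=\partial_i\dot g_{00}=0$ along the observer's worldline. Applying the same fact to each variable in (\ref{rem}), we see that $r_0$ and $r_1$ vanish at $\y=\z=0$, together with their first derivatives and their mixed derivatives $\partial^2/\partial y^i\partial z^j$.

Let $v=(\Delta,\z-\y)$, and let $m$ be the coordinate midpoint of the two events. Since $Q$ is symmetric in the events, $Q=g_{\mu\nu}(m)v^\mu v^\nu+O(|v|^4)$. Thus, (\ref{div}) reads
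\[ \dot g_{\mu\nu}(m)v^\mu v^\nu=f\,g_{\mu\nu}(m)v^\mu v^\nu+r_1\Delta+r_0+O(|v|^4). \]
We expand in $(\Delta,\y,\z)$. In degree two, the $\Delta^2$ term shows that the constant term of $f$ is zero. The terms linear in $\Delta$ then give $\dot g_{0i}=0$, and the terms $y^iz^j$ give $\dot g_{ij}=0$. So $\dot g=0$ along the worldline. In degree three, we are left with
\[ \tfrac12(y+z)^l\,\partial_l\dot g_{\mu\nu}v^\mu v^\nu=f^{(1)}g_{\mu\nu}v^\mu v^\nu+r_1^{(2)}\Delta+r_0^{(3)}, \]
where the superscripts denote homogeneous parts. The $\Delta^3$ and $\Delta^2$ terms give $f^{(1)}=0$. The terms $\Delta y^lz^i$ then give $\partial_l\dot g_{0i}=\partial_i\dot g_{0l}$. It follows that $g_{\mu\nu}$ and $\partial_0g_{\mu\nu}+\partial_\nu g_{\mu0}-\partial_\mu g_{0\nu}$ are constant along the worldline. Hence, so is $\Gamma^\mu_{\;0\nu}$, and the coordinate basis satisfies (\ref{crit}).

Now suppose that there is such a surface. We may assume that $\kappa$ is constant, since otherwise $g$ itself will do. Choose $F(\y)$, supported near $0$, which vanishes on $S$ and has $dF(0)\neq0$. Let $\tilde g=e^{2\psi(t)F(\y)}g$, where $\psi$ is a bump function. The light rays are unchanged, and so are the proper times on $S$. The observer's four-acceleration changes by $-\psi\,\mathrm{grad}F$, where $\mathrm{grad}F$ is nonzero and spacelike. At a given event, the new $\kappa^2$ is therefore a nonconstant polynomial in the value of $\psi$. For suitable arbitrarily small $\psi$, it differs from its value outside the support of $\psi$. \qed
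\end{proof}

For example, three rods meeting in independent directions suffice in every spacetime. So does the sequence $\y=(n^{-3},n^{-4},n^{-5})$. A smooth rod or plate does not, because a time-dependent gravitational field can pull across it without affecting its clocks.

\section{Synchronization in Flat and de Sitter Backgrounds}\label{flat}

In these backgrounds, no condition on the shape of $S$ is needed.

\begin{theorem}\label{thmflat}
In Minkowski spacetime and in de Sitter spacetime, every accumulation point of a synchronized set of rest points is uniformly accelerated.
\end{theorem}

The proof occupies this section. We replace $S$ by a formal rod, extract two invariants for each direction of light along it, and combine these with the Gauss--Codazzi equations.

To treat both backgrounds together, let $x$ be the position vector in Minkowski spacetime, with $c=0$, or on the hyperboloid $\ip xx=-1/c$ in five-dimensional Minkowski space, with $c>0$. Two events $x,x'$ are joined by a light ray exactly when $\ip{x'-x}{x'-x}=0$. We now take this function for $Q$. The derivation of (\ref{div}) and (\ref{rem}) is unchanged.

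\subsection{Reduction to a Formal Rod}\label{rod}

A \emph{formal arc} is a triple $\y(\sigma)$ of real formal power series with $\y(0)=0$. We use the real Nullstellensatz for formal power series (\cite{Ruiz}, chapter IV). It states that if $\phi\in\mathbb R[[\y]]$ vanishes on every formal arc which annihilates an ideal $I$, then $\phi^{2k}+\sum\phi_i^2\in I$ for some $k\geq1$ and some $\phi_i\in\mathbb R[[\y]]$.

Let $I$ consist of the Taylor series at $0$ of the smooth functions which vanish on $S$. By Borel's theorem, $I$ is an ideal. If only the zero arc annihilated $I$, we could take $\phi=|\y|^2$. Some smooth function vanishing on $S$ would then equal $|\y|^{4k}$, plus a sum of squares, plus a function vanishing to infinite order. Such a function is positive for small $\y\neq0$, which is impossible. Hence, a nonzero arc $\y(\sigma)$ annihilates $I$.

Let $x(t,\sigma)$ be the expansion of the position vector of the event $(t,\y(\sigma))$. Its components lie in the ring $\mathcal R$ of formal Laurent series in $\sigma$ whose coefficients are smooth real functions of $t$ on an interval. We call $\phi\in\mathcal R$ \emph{steady} if $\dot\phi=0$, and we write $\phi\equiv\psi$ if $\phi-\psi$ is steady. The steady elements form the field $\mathbb R((\sigma))$. Looking at leading coefficients gives the following fact.

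\medskip
\noindent(F) If $Z\ne0$ is a Euclidean vector over $\mathcal R$ and $|Z|^2$ is steady, then $|Z|^2$ has a nonzero steady square root $|Z|$, and $Z/|Z|$ has no negative powers of $\sigma$. In particular, if $\phi^2$ is steady, then so is $\phi$.
\medskip

By (\ref{rate}), $\ip{x_t}{x_t}$ is steady. By (\ref{rem}), for $\z\in S$, every coefficient of the series $r_i(t,\y(\sigma),\z)$ vanishes. These coefficients are smooth in $\z$, so they also vanish on $\z=\y(\sigma')$. Thus, as formal series in $\Delta$ and $\sigma'-\sigma$,
\begin{equation}\label{fQ}
\dot Q=fQ,\qquad Q=\ip{x(t+\Delta,\sigma')-x(t,\sigma)}{x(t+\Delta,\sigma')-x(t,\sigma)}.
\end{equation}
The quadratic terms say that the $t$-derivative of the induced metric is a multiple of that metric. Since $\ip{x_t}{x_t}$ is steady, the multiple is zero. So the induced metric is steady.

We have $x_\sigma=\sigma^jv$, where $v$ and $x_t$ are independent at $\sigma=0$. The discriminant of the metric is therefore $\sigma^{2j}$ times a steady series with positive constant term. Hence, the metric factors as
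\[ 2\lambda\,d\alpha\,d\beta,\qquad \alpha=t+A(\sigma),\qquad\beta=t+B(\sigma), \]
where $A,B,\lambda$ are steady power series, $A(0)=B(0)=0$, $\lambda(0)>0$, and $A'-B'$ has order $j$. The commuting derivations $\partial_\alpha,\partial_\beta$ of $\mathcal R$ are defined by $\partial_t=\partial_\alpha+\partial_\beta$ and $\partial_\sigma=A'\partial_\alpha+B'\partial_\beta$. They preserve steadiness. The null vectors $x_\alpha,x_\beta$ have no negative powers of $\sigma$. An element annihilated by $\partial_\beta$ is a smooth function of $\alpha$ alone. If it is also steady, it is a real constant.

The equations of surface theory are algebraic, so they hold over $\mathcal R$. On the normal plane, write $n\cdot n'=-\ip n{n'}$, and let $D$ be the normal connection. Put $\eta=\lambda_\alpha/\lambda$. There are normal vectors $P,R,h$ such that
\begin{equation}\label{GW1}
x_{\alpha\alpha}=\eta x_\alpha+P,\qquad x_{\beta\beta}=\frac{\lambda_\beta}{\lambda}x_\beta+R,\qquad x_{\alpha\beta}=\lambda(h+cx).
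\end{equation}
For normal $n$, we have
\begin{equation}\label{GW2}
n_\alpha=D_\alpha n+(n\cdot h)x_\alpha+\frac{n\cdot P}{\lambda}x_\beta,\qquad
n_\beta=D_\beta n+(n\cdot h)x_\beta+\frac{n\cdot R}{\lambda}x_\alpha .
\end{equation}
Equating mixed derivatives gives the Gauss and Codazzi equations
\begin{equation}\label{GC}
\lambda^2(|h|^2+c)-P\cdot R=\lambda\eta_\beta,\qquad \lambda D_\alpha h=D_\beta P,\qquad\lambda D_\beta h=D_\alpha R .
\end{equation}

It is enough to find an orthonormal normal basis $\nu_1,\nu_2$, without negative powers, in which $P,R,h$ and the coefficients of $D$ are steady. Indeed, by (\ref{GW1}) and (\ref{GW2}), the basis $x_\alpha,x_\beta,\nu_1,\nu_2$ at $\sigma=0$ then satisfies (\ref{crit}).

\subsection{Light Signals along the Rod}

We now show that the four quantities
\begin{equation}\label{inv}
|P|^2,\qquad |D_\alpha P|^2+3|P|^2\,P\cdot h,\qquad |R|^2,\qquad |D_\beta R|^2+3|R|^2\,R\cdot h
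\end{equation}
are steady. By symmetry, it suffices to treat the first two.

Replace $\Delta$ and $\sigma'-\sigma$ by the increments $a,b$ of $\alpha,\beta$. This is an invertible change of variables with steady coefficients. Since $Q=2\lambda ab+\cdots$, the equation $Q=0$ has a unique formal solution $b=b(a)=O(a^2)$. Differentiating $Q(a,b(a))=0$ by $t$ and using (\ref{fQ}), we get $Q_b\,\dot b=0$. As $Q_b=2\lambda a+\cdots$, \emph{all the coefficients of $b(a)$ are steady}.

Let $G_{ij}=\ip{\partial_\alpha^ix}{\partial_\alpha^jx}$, so that $Q(a,0)=\sum_{i,j\geq1} G_{ij}a^{i+j}/(i!\,j!)$. We have $G_{11}=G_{12}=0$ and $G_{13}=-G_{22}=|P|^2$. Hence, $Q(a,0)=|P|^2a^4/12+\cdots$, and
\begin{equation}\label{b3}
b(a)=-\frac{|P|^2}{24\lambda}a^3+O(a^4).
\end{equation}
Thus, $|P|^2$ is steady. Its derivatives show that $G_{23}$ and $G_{14}$ are steady and that $G_{15}\equiv-G_{24}\equiv G_{33}$. The coefficient of $a^5$ in $Q(a,0)$ is therefore steady, and the coefficient of $a^6$ is
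\[ \equiv\left(\tfrac1{60}-\tfrac1{24}+\tfrac1{36}\right)G_{33}=\tfrac1{360}G_{33}. \]
From (\ref{GW1}) and (\ref{GW2}),
\[ x_{\alpha\alpha\alpha}=(\eta_\alpha+\eta^2+P\cdot h)x_\alpha+\lambda^{-1}|P|^2x_\beta+\eta P+D_\alpha P, \]
so $G_{33}\equiv2|P|^2P\cdot h-|D_\alpha P|^2$.

Next, expand $Q_b(a,0)=2\ip{x(\alpha+a,\beta)-x(\alpha,\beta)}{x_\beta(\alpha+a,\beta)}$. Using $\ip{x_\alpha}{x_{\alpha\beta}}=0$ and $\ip{x_{\alpha\alpha}}{x_{\alpha\beta}}=-\lambda P\cdot h$, we obtain
\[ Q_b(a,0)=2\lambda a+\lambda_\alpha a^2+\tfrac13(\lambda_{\alpha\alpha}+\lambda P\cdot h)a^3+O(a^4). \]
Since $Q_{bb}(0,0)=0$, we have $b(a)=-Q(a,0)/Q_b(a,0)+O(a^6)$. The coefficient of $a^5$ in $b(a)$ is thus
\[ \equiv-\frac1{2\lambda}\left(\frac{G_{33}}{360}-\frac{|P|^2P\cdot h}{72}\right)\equiv\frac{|D_\alpha P|^2+3|P|^2P\cdot h}{720\lambda}. \]
This proves the claim.

The physical meaning of $b(a)$ is as follows. A signal guided along the rod at the speed of light follows $b=0$. A free signal arrives earlier, and $b(a)$ measures its lead. Synchronization forces this lead to be independent of time.

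\subsection{The Case $P\neq0$, $R\neq0$}

Let $p=|P|$ and $r=|R|$. By (F), we may take $\nu_1=P/p$. Identify the normal plane with the complex numbers, so that $D=d+i\theta$ and
\[ P=p,\qquad R=rw,\qquad h=X,\qquad Y=\overline X,\qquad w\overline w=1. \]
Set
\[ L=\frac{w_\alpha}w,\quad M=\frac{w_\beta}w,\quad\fa=i\theta_\alpha,\quad\fb=i\theta_\beta+M,\quad\tilde X=\frac Xw,\quad\tilde Y=Yw, \]
where $\theta=\theta_\alpha d\alpha+\theta_\beta d\beta$. The Codazzi equations and their conjugates are
\begin{align}
\lambda(X_\alpha+\fa X)&=p_\beta+p(\fb-M),\label{E1}\\
\lambda(Y_\alpha-\fa Y)&=p_\beta-p(\fb-M),\label{E2}\\
\lambda(\tilde X_\beta+\fb\tilde X)&=r_\alpha+r(\fa+L),\label{E3}\\
\lambda(\tilde Y_\beta-\fb\tilde Y)&=r_\alpha-r(\fa+L).\label{E4}
\end{align}
The Gauss equation and (\ref{inv}) give
\begin{equation}\label{E5}
\lambda^2XY\equiv\frac{pr}2\left(w+\frac1w\right),\qquad\fa^2\equiv\frac{3p}2(X+Y),\qquad\fb^2\equiv\frac{3r}2(\tilde X+\tilde Y).
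\end{equation}
We must show that $X,Y,w,\fa,\fb$ are steady.

Suppose that one of them, $\phi$, is not. The complexification of $\mathcal R$ has no nilpotent elements. In such a differential ring, the zero ideal is an intersection of prime differential ideals \cite{Kolchin}. Choose one which does not contain $\dot\phi$, and pass to the algebraic closure of the fraction field of the quotient. In this differential field, (\ref{E1})--(\ref{E5}) hold and $\dot\phi\ne0$. Let $\mathbb K$ be the algebraic closure of $\mathbb C((\sigma))$ in this field. Its elements are steady, so $\phi\notin\mathbb K$.

There are three possibilities. In each, we expand the unknowns as algebraic functions at infinity and reach a contradiction. We write $\deg$ for the degree of the leading term, and $\phi\sim\psi$ if $\deg(\phi-\psi)<\deg\psi$. The symbols $O$ and $o$ also refer to degree. Nonzero elements of $\mathbb K$, such as $p,r,\lambda$, have degree $0$.

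\medskip
\noindent\emph{(i) $w\in\mathbb K$.} By (\ref{E5}), $X$ and $Y$ are not both in $\mathbb K$. The equations are invariant under $(X,Y,w,\fa,\fb)\mapsto(Y,X,1/w,-\fa,-\fb)$, so we may assume that $X\notin\mathbb K$. Expand in descending powers of $X$. By (\ref{E5}), $Y$ is a $\mathbb K$-multiple of $1/X$, and $\deg\fa=\deg\fb=1/2$. The sum of (\ref{E1}) and (\ref{E2}) gives $X_\alpha/X\sim-\fa$. The left side of (\ref{E2}) then has degree at most $-1/2$. The right side has degree $1/2$, a contradiction.

\medskip
\noindent\emph{(ii) $w\notin\mathbb K$, and $X$ is algebraic over $\mathbb K(w)$.} Expand $X,Y,\fa,\fb$ in Puiseux series in descending powers of $w$. By (\ref{E5}),
\begin{equation}\label{XY}
\lambda^2XY\sim prw/2 .
\end{equation}
Let $s=\deg X$, a rational number. Then $\deg Y=1-s$. The equations are invariant under $\alpha\leftrightarrow\beta$, $p\leftrightarrow r$, $(X,Y,\fa,\fb)\mapsto(\tilde Y,\tilde X,-\fb,-\fa)$. This sends $s$ to $2-s$, so we may assume that $s\leq1$. Then $\deg\tilde Y=2-s>0\geq\deg\tilde X$, and
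\begin{equation}\label{bb}
\fb^2\sim\tfrac32r\tilde Y,\qquad\deg\fb=1-s/2 .
\end{equation}

The sum of (\ref{E3}) and (\ref{E4}) is linear in $M$, with nonzero coefficient. So $M$ is algebraic over $\mathbb K(w)$, and, by (\ref{E3}), so is $L$. By the chain rule, a series $\phi$ of degree $k$ satisfies
\[ \phi_\alpha=\phi\,\big(kL+o(L)+O(1)\big),\qquad\phi_\beta=\phi\,\big(kM+o(M)+O(1)\big). \]
The $O(1)$ terms come from differentiating the coefficients. The sum of (\ref{E3}) and (\ref{E4}) now gives
\begin{equation}\label{Mb}
(2-s)M\sim\fb .
\end{equation}
Hence, $\fb-M=(1-s)M+o(M)$, and (\ref{E3}) becomes
\begin{equation}\label{star}
r(\fa+L)=\lambda\tilde XM\,(1+o(1))+O(1),\qquad\deg(\tilde XM)=s/2 .
\end{equation}

If $s<1/2$, then $\deg\fa=(1-s)/2$, and the sum of (\ref{E1}) and (\ref{E2}) gives $(1-s)L\sim\fa$. So $\fa+L$ has degree $(1-s)/2>\max(s/2,0)$. This contradicts (\ref{star}).

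If $1/2<s\leq1$, then $\deg\fa=s/2$, and the same sum gives $sL\sim-\fa$. By (\ref{star}), $s\ne1$ and $r(1-s)L\sim\lambda\tilde XM$. By (\ref{E2}), $\lambda YL\sim-p(1-s)M$. Eliminating $L/M$, we get $\lambda^2\tilde XY\sim-pr(1-s)^2$. With (\ref{XY}), this means that $(1-s)^2=-1/2$, which is impossible.

If $s=1/2$, then $\deg M=3/4$ and $\deg\fa\leq1/4$. By (\ref{star}), $\deg L\leq1/4$. Multiply (\ref{star}) by $\lambda Y/r$ and use (\ref{XY}). Together with (\ref{E2}) and (\ref{E1}), this gives, up to terms of degree less than $3/4$,
\[ \lambda Y(\fa+L)=\frac{pM}2,\qquad\lambda Y\Big(\frac L2-\fa\Big)=-\frac{pM}2,\qquad\lambda X\Big(\frac L2+\fa\Big)=\frac{pM}2 . \]
The first two equations show that $\deg L<1/4$. Hence, $X\sim Y$ and $2\lambda X\fa\sim pM$. By (\ref{E5}), $\fa^2\sim3pX$, so $M^2\sim12\lambda^2X^3/p$. But (\ref{XY}), (\ref{bb}) and (\ref{Mb}) give $M^2\sim\frac23rYw\sim\frac43\lambda^2X^3/p$, a contradiction.

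\medskip
\noindent\emph{(iii) $X$ and $w$ are algebraically independent over $\mathbb K$.} We may now choose the degrees. Let $\deg w=1$ and $\deg X=s$, with $s$ irrational and $1/2<s<1$. Expand in generalized power series in rational powers of $X$ and $w$, ordered by decreasing degree. These series form an algebraically closed field, and each has a unique leading monomial. By (\ref{E5}), the relations (\ref{XY}) and (\ref{bb}) hold, and $\fa^2\sim3pX/2$. The leading monomials of $Y,\fa,\fb$ are $wX^{-1}$, $X^{1/2}$, $wX^{-1/2}$. Moreover,
\[ \frac{2\lambda\tilde X\fb}{r\fa}\sim\varepsilon,\qquad\frac{\lambda Y\fa}{p\fb}\sim\frac1\varepsilon,\qquad\mbox{where }\varepsilon=\pm\sqrt2 . \]

Write $X_\alpha/X=\xi\fa$, $X_\beta/X=\zeta\fb$, $L=l\fa$ and $M=m\fb$. By the chain rule, (\ref{E1})--(\ref{E4}) are linear equations for $\xi,\zeta,l,m$. Divide them by $\lambda X\fa$, $p\fb$, $r\fa$ and $\lambda\tilde Y\fb$, respectively. Dropping terms of negative degree from the coefficients leaves
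\[ \xi=-1,\qquad l-\xi-1=\varepsilon(m-1),\qquad\varepsilon(\zeta-m+1)=2(1+l),\qquad2m-\zeta=1 . \]
This system is nonsingular. Hence, so is the exact system, and its solution is algebraic over $\mathbb K(X,w)$, with
\[ \xi\sim-1,\qquad\zeta\sim3-2\varepsilon,\qquad l\sim\varepsilon-2,\qquad m\sim2-\varepsilon . \]
It follows that $\partial_\alpha$ raises degrees by at most $\deg\fa$, and $\partial_\beta$ by at most $\deg\fb$. We may therefore differentiate leading terms:
\[ \Big(\frac{X_\alpha}X\Big)_\beta\sim\frac{\xi\zeta}2\,\fa\fb,\qquad\Big(\frac{X_\beta}X\Big)_\alpha\sim\zeta\Big(l-\frac\xi2\Big)\fa\fb . \]
The left sides are equal. This forces $l\sim\xi$, that is, $\varepsilon=1$, a contradiction.

\medskip
Thus, $X,Y,w,\fa,\fb$ are steady, and $\nu_1,\nu_2$ is the required basis.

\subsection{The Case $R=0$}\label{ruled}

The case $P=0$ follows from this one by exchanging $\alpha$ and $\beta$. By (\ref{GC}), $D_\beta h=0$ and $|h|^2$ is steady. So $H=|h|$ is a real constant.

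Suppose that $H=0$. If $P=0$, the normal plane is constant by (\ref{GW2}), and we use a constant basis. If $P\neq0$, take $\nu_1=P/p$. Then $D_\beta P=0$ gives $\theta_\beta=0$, and $\theta_\alpha$ is steady by (\ref{inv}) and (F). In both cases, we are done.

Now let $H>0$, and take $\nu_1=h/H$. Write $P=P_1\nu_1+P_2\nu_2$ and $D_\alpha\nu_1=\omega\nu_2$. We have $D_\beta\nu_i=0$, and (\ref{GC}) gives
\[ (P_1)_\beta=0,\qquad(P_2)_\beta=\lambda H\omega . \]
By (\ref{GW2}), $(\nu_2)_\beta=0$. The normal part of $(\nu_2)_{\alpha\beta}=0$ then gives $\omega_\beta=0$. Hence,
\[ (|P|^2)_\beta=2\lambda H\omega P_2,\qquad\big(\lambda^{-1}(|P|^2)_\beta\big)_\beta=2\lambda H^2\omega^2 . \]
The second equation shows that $\omega$ is steady. If $\omega\neq0$, the first shows that $P_2$ is steady, and then so is $P_1$.

It remains to treat $\omega=0$ and $P\ne0$. Here $q=HP_1$ is a function of $\alpha$ alone, and it suffices to show that $q$ is constant. Let $k=H^2+c>0$. The Gauss equation gives $\eta_\beta=-\eta_\alpha=k\lambda$. So $\eta_{\alpha\alpha}=\eta\eta_\alpha$, and
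\begin{equation}\label{ric}
\eta_\alpha=\tfrac12(\eta^2-e)
\end{equation}
for a real constant $e$. The vectors $\ell=x_\beta/(k\lambda)$ and $\gamma=x-\eta\ell$ are annihilated by $\partial_\beta$. Thus,
\[ x=\gamma(\alpha)+\eta\,\ell(\alpha), \]
and the worldsheet of the rod is ruled by null lines. By (\ref{GW1}), $h+cx=k(\ell'+\eta\ell)$. By (\ref{GW2}), $(h+cx)_\alpha=k(x_\alpha+q\ell)$. Comparing these, we get
\begin{equation}\label{gam}
\gamma'=\ell''-q\ell .
\end{equation}
Since $\ip\ell\ell=0$ and $\ip\ell{x_\alpha}=1/k$, it follows that
\begin{equation}\label{prod}
\ip\ell{\gamma'}=-\ip{\ell'}{\ell'}=1/k,\qquad\ip{\ell'}{\gamma'}=\ip\ell{\gamma''}=0 .
\end{equation}

Let the subscripts $1$ and $2$ denote values at $(\alpha,\beta)$ and at $(\alpha+a,\beta+b(a))$. Define
\[ W=\ip{\ell_1}{\ell_2},\qquad U_i=\ip{\ell_i}{\gamma_2-\gamma_1},\qquad G=\tfrac12\ip{\gamma_2-\gamma_1}{\gamma_2-\gamma_1}. \]
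These are series in $a$ whose coefficients depend only on $\alpha$. By (\ref{prod}), $kW=a^2/2+O(a^4)$ and $kU_1=a+O(a^3)$. The equation $Q=0$ says that
\begin{equation}\label{mob}
\eta_2=\frac{\eta_1U_1-G}{U_2-\eta_1W}.
\end{equation}
Both $\eta_1$ and $\eta_2$ are steady, and $\eta_1$ is a nonconstant series in $\sigma$. Hence, the fractional linear map (\ref{mob}) is the same for every $\alpha$. It is nondegenerate because $\eta_2=\eta_1+O(a)$, so it determines its coefficients up to a common factor. Therefore,
\[ U_1=\rho W,\qquad U_2=-\tilde\rho W,\qquad G=\tau W, \]
where $\rho,\tilde\rho,\tau$ are Laurent series in $a$ with constant real coefficients, and $\rho=2/a+O(a)$. Exchanging the two events shows that $\tilde\rho(a)=\rho(-a)$ and that $\tau$ is even.

A prime now denotes $\partial/\partial a$. From (\ref{gam}) and (\ref{prod}),
\begin{equation}\label{two}
U_1'=W''-q_2W,\qquad G'=U_2''-q_2U_2 .
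\end{equation}
Eliminating $q_2$ yields
\begin{equation}\label{first}
(\tau+\rho\tilde\rho+2\tilde\rho')\,W'+(\tau'+\rho'\tilde\rho+\tilde\rho'')\,W=0 .
\end{equation}
If the coefficient of $W'$ is nonzero, then $W'/W$ does not depend on $\alpha$. By (\ref{two}), neither does $q_2$. So $q$ is constant, as required.

Otherwise, both coefficients in (\ref{first}) vanish. Comparing the first at $a$ and at $-a$ gives $\rho'+\tilde\rho'=0$. Since $\rho$ has no constant term, $\tilde\rho=-\rho$. The two coefficients now give $\tau=\rho^2+2\rho'$ and $\tau'=\rho\rho'+\rho''$. The first of these implies that $\tau'=2(\rho\rho'+\rho'')$, so $\tau$ is constant. Then (\ref{mob}) reads $\eta_2=(\rho\eta_1-\tau)/(\rho-\eta_1)$, and differentiation gives
\[ \eta_2'=\tfrac12(\eta_2^2-\tau). \]
At $a=0$, comparison with (\ref{ric}) shows that $\tau=e$. Thus, $\eta(\alpha+a,\beta+b(a))$ and $\eta(\alpha+a,\beta)$ solve the same initial value problem. Since $\eta_\beta\neq0$, we get $b(a)=0$. By (\ref{b3}), $P=0$, contrary to our assumption. This completes the proof of Theorem \ref{thmflat}. \qed

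\section{Isolated Clocks}\label{isolated}

In this section, we show that Theorem \ref{thmflat} cannot be extended to isolated points of $S$. Both examples are in flat spacetime.

First, \emph{no finite number of clocks forces uniform acceleration}. Let $\mathbf c(t)$ be a closed curve of period $1$, with constant speed $v<1$ and nonconstant curvature. Consider the frame
\[ x(t,\y)=\big(t,\ \y+\mathbf c(t)\big). \]
Every rest point has proper time $t\sqrt{1-v^2}$. Its curvature $\kappa=|\ddot{\mathbf c}|/(1-v^2)$ is not constant, so no rest point is uniformly accelerated. Suppose, however, that $|\z-\y|=n$ is an integer. Then $x(t+n,\z)-x(t,\y)=(n,\z-\y)$ is null for all $t$. Thus, every set with integer distances is synchronized. It is even synchronized in Einstein's sense, with no relative adjustment of rates.

The integer points of a line form an infinite set of this kind. There are also non-coplanar sets of every finite size $N\geq4$. Following the classical construction for the circle \cite{AE}, take $N-1$ points $(\cos2\vartheta_j,\sin2\vartheta_j,0)$ with $\cos\vartheta_j$ and $\sin\vartheta_j$ rational. Add the point $(0,0,3/4)$, which is at distance $5/4$ from each of them, and clear denominators. The explanation of the example is simple. The system shakes, but it completes a whole number of cycles while each signal is in flight.

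Second, \emph{an isolated clock need not be uniformly accelerated even if it is synchronized with an entire rod}. In the Rindler coordinates $x=(\varrho\sinh t,\varrho\cosh t,y,z)$, the metric is
\[ \varrho^2\left(dt^2-\frac{d\varrho^2+dy^2+dz^2}{\varrho^2}\right). \]
The travel time of light is therefore the distance in the hyperbolic half-space $\varrho>0$. Place a rod at rest along the geodesic $\varrho^2+y^2=1$, $z=0$. For $\delta>0$, the circle
\[ y=0,\qquad(\varrho-\cosh\delta)^2+z^2=\sinh^2\delta \]
has this geodesic as its hyperbolic axis. Hence, each point of the rod is equidistant from all the points of the circle.

Let one more clock move around the circle with $\dot\varrho^2+\dot z^2=\varrho^2-v^2$, where $0<v<e^{-\delta}$. Its proper time is $vt$, so it is synchronized with the rod. For the frame, we may take disjoint tubes around the rod and this clock. At the extreme points $\varrho=e^{\pm\delta}$, we have $\dot\varrho=\ddot z=0$ and $\ddot\varrho=\mp(\varrho^2-v^2)/\sinh\delta$. The clock's curvature there is
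\[ \kappa=\frac{|\varrho+\ddot\varrho|}{v^2}=\frac{e^{\pm\delta}\cosh\delta-v^2}{v^2\sinh\delta}. \]
These two values differ, so the clock is not uniformly accelerated.

\section{Conclusions and Future Directions}

We have characterized uniform acceleration in flat spacetime by the readings of a sequence of clocks (Theorem \ref{thmflat}). This improves the characterization of \cite{FS}, which refers to the equation of motion, and that of \cite{Scarr}, which uses all the clocks of a frame. It also shows exactly how far the synchronization conjecture of \cite{FS} holds for clocks at rest in a smooth frame. It holds at every accumulation point, and it can fail at isolated points (section \ref{isolated}). In a general curved spacetime, Theorem \ref{thmcurved} gives the exact condition on the set of clocks.

Three questions remain open. The first is whether Theorem \ref{thmflat} holds in anti-de Sitter spacetime. Our proof uses $c\geq0$ only in section \ref{ruled}, to ensure that $H^2+c\neq0$. The second is whether a rod suffices in every vacuum spacetime, since the conformal changes of Theorem \ref{thmcurved} need not preserve the field equations. The third concerns finite systems. Our finite examples rely on commensurable travel times, and we do not know whether a fixed finite number of clocks suffices when the travel times are generic.

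\begin{thebibliography}{99}
\bibitem{FS} Friedman, Y., Scarr, T.: Uniform acceleration in general relativity. Gen. Relativ. Gravit. \textbf{47}, 121 (2015). arXiv:1602.03067
\bibitem{Romero} de la Fuente, D., Romero, A.: Uniformly accelerated motion in General Relativity: completeness of inextensible trajectories. Gen. Relativ. Gravit. \textbf{47}, 33 (2015)
\bibitem{Letaw} Letaw, J.R.: Stationary world lines and the vacuum excitation of noninertial detectors. Phys. Rev. D \textbf{23}, 1709 (1981)
\bibitem{Scarr} Scarr, T.: Synchronization in uniformly accelerated frames. arXiv:1901.03971 (2019)
\bibitem{MzH} M\"uller zum Hagen, H.: A new physical characterization of stationary and static space-times. Proc. Cambridge Philos. Soc. \textbf{71}, 381 (1972)
\bibitem{Perlick} Perlick, V.: On the radar method in general-relativistic spacetimes. arXiv:0708.0170 (2007)
\bibitem{MM} Myers, J.M., Madjid, F.H.: Distinguishing between evidence and its explanations in the steering of atomic clocks. arXiv:1407.8020 (2014)
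\bibitem{GG} Golubitsky, M., Guillemin, V.: Stable Mappings and Their Singularities. Springer, New York (1973)
\bibitem{Ruiz} Ruiz, J.M.: The Basic Theory of Power Series. Vieweg, Braunschweig (1993)
\bibitem{Kolchin} Kolchin, E.R.: Differential Algebra and Algebraic Groups. Academic Press, New York (1973)
\bibitem{AE} Anning, N.H., Erd\H{o}s, P.: Integral distances. Bull. Amer. Math. Soc. \textbf{51}, 598 (1945)
\end{thebibliography}

\end{document}
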